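\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ms}{\mathfrak{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\AG}{A^{\mathbb{G}}_*}
\newcommand{\HBM}{H^{\mathrm{BM}}_*}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

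\begin{document}

\title[Kirwan Surjectivity via the Cayley Trick]{Kirwan Surjectivity for Quiver Varieties via the Cayley Trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGerty and Nevins proved that the integral cohomology of a smooth Nakajima quiver variety is generated by tautological classes. We give a short proof that needs neither a compactification nor a resolution of the diagonal. The Cayley trick replaces the moment map equations by a single quadric depending on a parameter, and stability allows one to solve that quadric linearly.
\end{abstract}

\maketitle

\section{Introduction}
Let a complex reductive group $G$ act linearly on a symplectic vector space with quadratic moment map $\mu$, and let $\mu^{-1}(0)^s$ be the stable locus for some choice of GIT stability. The cone $\mu^{-1}(0)$ contracts to its vertex, so it has the equivariant cohomology of a point.
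\begin{problem}
For which such actions is the Kirwan map $H^*_G(\mu^{-1}(0))\to H^*_G(\mu^{-1}(0)^s)$ onto?
\end{problem}
\begin{convention}
Cohomology, Borel--Moore homology and Chow groups have coefficients in $\Z$. Varieties are complex and may be reducible or disconnected.
\end{convention}
\noindent
Because $\mu^{-1}(0)$ is singular, the Morse theory of Atiyah--Bott and Kirwan does not settle the problem. McGerty and Nevins \cite{MN} proved surjectivity for Nakajima quiver varieties. We give a simpler proof of their theorem.

Let $Q=(I,\Omega)$ be any finite quiver, with loops and multiple arrows allowed, and let $\mathbf v,\mathbf w\in\Z_{\geq0}^I$. As recalled in Section \ref{sec:quivers}, Nakajima \cite{Na98,Na01} attaches to these data:
\begin{enumerate}
\item a group $\G=\prod_{i\in I}GL(V_i)$, where $\dim V_i=v_i$, with Lie algebra $\fg$;
\item a representation $\M=\M(\mathbf v,\mathbf w)$ of $\G$; and
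\item a moment map $\mu:\M\to\fg^*$.
\end{enumerate}
Choose a stability condition $\theta$ for which all semistable points of $\mu^{-1}(0)$ are stable. Every $\theta$ that is nondegenerate in the sense of \cite{MN} has this property. The quiver variety $\Ms=\mu^{-1}(0)^s/\G$ is then smooth, and the representations $V_i$ descend to tautological bundles $\cV_i$ on it. A \emph{tautological class} is an integer polynomial in their Chern classes.

\begin{thm}[McGerty--Nevins]\label{main}
The Kirwan map
\[
H^*_\G(\on{pt})\cong H^*_\G(\mu^{-1}(0))\longrightarrow H^*_\G(\mu^{-1}(0)^s)=H^*(\Ms)
\]
is surjective. Equivalently, every class in $H^*(\Ms,\Z)$ is tautological.
\end{thm}

We deduce this from the corresponding statement for algebraic cycles with parameters.

\begin{thm}\label{chow}
For every smooth variety $Y$, the Chow group $A_*(\Ms\times Y)$ is spanned by the classes $c\cap([\Ms]\times y)$ with $c$ tautological and $y\in A_*(Y)$.
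\end{thm}

The proof in \cite{MN} follows the diagonal method of \cite{ES,Na98,Ma}. It embeds $\Ms$ in a projective moduli space $\overline\Ms$, built from an auxiliary quiver with relations and a specially constructed stability condition. It then cuts out the graph of the embedding by a section of the middle cohomology of a three-term complex on $\Ms\times\overline\Ms$. To conclude, it uses resolution of singularities and Nakajima's theorem \cite[Theorem 7.3.5]{Na01} that $H^*(\Ms)$ is free and spanned by algebraic cycles. None of these ingredients is used here, and the algebraicity of $H^*(\Ms)$ becomes a consequence. The constructions of \cite{MN} also yield results on the derived category, which we do not address.

Our proof has three steps.
\begin{enumerate}
\item The Cayley trick reduces Theorem \ref{chow} to showing that all cycle classes on the hypersurface $\langle\mu(x),\xi\rangle=0$ in $\M^s\times Y\times\PP(\fg)$ come from the ambient space.
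\item For $\xi\neq0$, one of $\ker\xi$ and $\im\xi$ has a dimension vector that is forbidden for subrepresentations of a stable $x$. This makes the equation $\langle\mu(x),\xi\rangle=0$ solvable linearly (Lemma \ref{key}). Stratifying $\PP(\fg)$ by rank then proves Theorem \ref{chow}.
\item Taking for $Y$ the fixed components of the scaling action on $\Ms$ gives Theorem \ref{main}.
\end{enumerate}

The tools in (1) and (3) are known, and we include the short proofs of what we need. The Cayley trick is classical; its form for Chow groups, including formula \eqref{cayley-formula} below, is in Jiang \cite[Theorem 3.1]{Ji}. Step (3) is a variant of the principle that a K\"unneth property for Chow groups controls the pure part of cohomology \cite{To,CLP}. It uses the Bia\l ynicki-Birula decomposition, as does \cite[Section 7]{Na01}. The function $\langle\mu(x),\xi\rangle$ is familiar from Hausel's point counts \cite{Ha} and from dimensional reduction \cite{Da}. Schiffmann and Vasserot \cite{SV} recently used dimensional reduction and the PBW theorem for cohomological Hall algebras to prove tautological generation of rational BPS cohomology; Davison and Hennecart \cite{DH} derive that result from Theorem \ref{main}. To our knowledge, the new ingredient is step (2), together with its use in the Cayley trick.

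\section{Cycles on Zero Loci}\label{sec:tools}
\subsection{Equivariant Chow Groups}
We use the equivariant Chow groups of \cite{EG}. In any fixed range of codimensions, $\AG(X)$ is the ordinary Chow group of $X_\G=(X\times U_N)/\G$, where $N\gg0$ and $U_N$ is the space of tuples of surjections $\C^N\to V_i$. The space $X_\G$ is a Zariski locally trivial bundle with fiber $X$ over a product of Grassmannians. If $X\to X/\G$ is a principal bundle, then $\AG(X)=A_*(X/\G)$ up to a shift of grading. The following standard facts hold equivariantly, because they can be applied to $X_\G$.
\begin{enumerate}
\item[(A1)] For $X'\subset X$ closed, the sequence $A_*(X')\to A_*(X)\to A_*(X\setminus X')\to0$ is exact \cite[Proposition 1.8]{Fu}.
\item[(A2)] Pullback along an affine bundle, that is, a Zariski locally trivial fibration in affine spaces, is surjective \cite[Proposition 1.9]{Fu}.
\item[(A3)] A regular embedding $i:D\to X$ has Gysin maps $i^!:A_*(X')\to A_*(D\times_XX')$ for all $X'\to X$, written $i^*$ when $X'=X$. They are functorial in $i$ and commute with proper pushforward and flat pullback. If the base change $i'$ of $i$ is regular of the same codimension, then $i^!=(i')^*$. If $\pi$ and $\pi i$ are flat, then $i^*\pi^*=(\pi i)^*$. Finally, $i^*i_*$ is multiplication by the top Chern class of the normal bundle \cite[Sections 6.2, 6.3, 6.5]{Fu}.
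\end{enumerate}
We also need the basis theorem for Grassmann bundles \cite[Proposition 14.6.5]{Fu}, in the following form.
\begin{enumerate}
\item[(A4)] If $\G$ acts trivially on $Y$, then $\AG(Y)$ is spanned by the classes $c\cap y$, where $y\in A_*(Y)$ and $c$ is an integer polynomial in the Chern classes of the $V_i$.
\end{enumerate}

\subsection{The Cayley Trick}
Let $X$ be a smooth $\G$-variety, $E$ a representation of dimension $n\geq1$, and $\mu:X\to E^*$ an equivariant submersion. Write $\iota:Z\to X$ for the inclusion of $\mu^{-1}(0)$, and $\PP$ for the projective space of lines in $E$. The expression $\langle\mu(x),\xi\rangle$ defines an invariant section of $\cO(1)$ on $X\times\PP$. Its zero scheme $\cQ$ is a smooth divisor, and we have inclusions
\[
Z\times\PP\xrightarrow{\ j\ }\cQ\xrightarrow{\ i\ }X\times\PP .
\]

\begin{prop}\label{cayley}
If $i^*:\AG(X\times\PP)\to\AG(\cQ)$ is surjective, then so is $\iota^*:\AG(X)\to\AG(Z)$.
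\end{prop}
\begin{proof}
Let $p$ denote projection along $\PP$, and put $\zeta=c_1(\cO(1))$. The normal bundles of $j$, $ij$ and $i$ form an exact sequence $0\to N_j\to E^*\otimes\cO\to\cO(1)\to0$, so
\[
c_{n-1}(N_j)=\sum_{k=0}^{n-1}(-\zeta)^k\,c_{n-1-k}(E^*).
\]
Let $z\in\AG(Z)$. The class $p_*(\zeta^k\cap p^*z)$ is $0$ for $k<n-1$ and is $z$ for $k=n-1$. Hence
\begin{equation}\label{cayley-formula}
p_*j^*j_*p^*z=p_*\big(c_{n-1}(N_j)\cap p^*z\big)=(-1)^{n-1}z .
\end{equation}
By hypothesis $j_*p^*z=i^*u$ for some $u$. Thus $(-1)^{n-1}z=p_*(ij)^*u=\iota^*p_*u$.
\end{proof}

\subsection{Equations That Can Be Solved Linearly}
Let $T$ be an equivariant vector bundle on a smooth $\G$-variety $S$, with an equivariant subbundle $\Lambda$ and an invariant open subset $U\subset T$. Let $q$ be an invariant section, over $T$, of an equivariant line bundle pulled back from $S$.

\begin{prop}\label{linear}
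Suppose that $q$ is affine-linear on every fiber of $\pi:T\to T/\Lambda$, and is nonconstant on every fiber that meets $U$. Then the zero scheme $D$ of $q|_U$ is a smooth divisor, and the Gysin map $\AG(U)\to\AG(D)$ is surjective.
\end{prop}
\begin{proof}
Locally on $S$, split $\pi$ and trivialize the bundles. Then
\[
q=q_0(b)+q_1(b)y_1+\dots+q_r(b)y_r,
\]
where $b\in T/\Lambda$ and the $y_k$ are linear coordinates on $\Lambda$. Let $B\subset T/\Lambda$ be the open set over which $q$ is nonconstant on fibers, and let $D'$ be the zero scheme of $q$ in $\pi^{-1}(B)$. Near each point of $B$ some $q_k$ with $k\geq1$ is invertible, and we can solve for $y_k$. So $D'\to B$ is an affine bundle. By hypothesis $D$ is open in $D'$. Therefore $D\to T/\Lambda$ is smooth, and the pullback $\AG(T/\Lambda)\to\AG(D)$ is surjective by (A1) and (A2). By (A3) it factors through the Gysin map $\AG(U)\to\AG(D)$.
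\end{proof}

\subsection{From Cycles to Cohomology}
Let $X$ be a variety and $F$ a smooth projective variety. For $\gamma\in A_*(X\times F)$ and $\beta\in H^*(F)$, put
\[
\gamma_*\beta=(p_X)_*\big(p_F^*\beta\cap\on{cl}(\gamma)\big)\in\HBM(X),
\]
where $\on{cl}$ is the cycle class map \cite[Section 19.1]{Fu}. This construction commutes with closed embeddings of $X$ and with restriction to open subsets of $X$.

A quasi-projective variety with a $\C^*$-action is \emph{semiprojective} if its fixed locus is projective and $\lim_{t\to0}t\cdot x$ exists for every point $x$.

\begin{prop}\label{span}
Let $X$ be smooth and semiprojective. Then $\HBM(X)$ is spanned by the classes $\gamma_*\beta$, where $F$ runs over the connected components of the fixed locus.
\end{prop}
\begin{proof}
We use the Bia\l ynicki-Birula decomposition (\cite[Theorem 4.1]{BB}; see \cite[Section 1.2]{HRV} for the semiprojective case). It says that the fixed components $F_1,\dots,F_m$ are smooth, that $X$ is the disjoint union of their attracting sets $S_k$, and that the limit maps $\pi_k:S_k\to F_k$ are affine bundles. Moreover, for a suitable numbering, each $X_k=S_1\cup\dots\cup S_k$ is closed.

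Let $\Gamma_k\subset X_k\times F_k$ be the closure of the graph of $\pi_k$. For $\beta\in H^*(F_k)$, the class $[\Gamma_k]_*\beta\in\HBM(X_k)$ restricts to $\pi_k^*\beta\cap[S_k]$ on the open subset $S_k$. By homotopy invariance and Poincar\'e duality, every element of $\HBM(S_k)$ has this form. The claim follows by induction on $k$ from the exact sequences
\[
\HBM(X_{k-1})\to\HBM(X_k)\to\HBM(S_k).\qedhere
\]
\end{proof}

\section{Quiver Varieties}\label{sec:quivers}
\subsection{Framed Representations}
We encode the framing as in \cite[Section 1]{CB}. Add to $Q$ a vertex $\infty$ and $w_i$ arrows $\infty\to i$ for each $i\in I$. Let $H$ consist of all arrows of the enlarged quiver together with their reverses. Write $s(h)$, $t(h)$ and $\bar h$ for the source, target and reverse of $h\in H$. Put $\epsilon(h)=1$ on the arrows of the enlarged quiver and $\epsilon(h)=-1$ on their reverses. With $V_\infty=\C$, set
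\[
V=V_\infty\oplus\bigoplus_{i\in I}V_i,\qquad \M=\bigoplus_{h\in H}\Hom(V_{s(h)},V_{t(h)}).
\]
The group $\G$ acts on $\M$ by conjugation. We identify $\fg$ with the space of graded endomorphisms of $V$ that vanish on $V_\infty$. The moment map is given by
\begin{equation}\label{moment}
\langle\mu(x),\xi\rangle=q_\xi(x):=\sum_{h\in H}\epsilon(h)\tr(\xi\,x_hx_{\bar h})\qquad(x\in\M,\ \xi\in\fg).
\end{equation}

\subsection{Stability and the Scaling Action}\label{sec:stability}
A stability condition is a tuple of integers $\theta=(\theta_i)_{i\in I\cup\{\infty\}}$ with $\theta(V)=0$, where $\theta(V')=\sum_i\theta_i\dim V'_i$ for a graded subspace $V'\subset V$.

\begin{defn}
A point $x\in\M$ is \emph{stable} if $\theta(V')>0$ for every graded subspace $0\neq V'\subsetneq V$ preserved by all the $x_h$. It is \emph{semistable} if $\theta(V')\geq0$ for all such $V'$.
\end{defn}

These are the GIT notions for the character $\prod_{i\in I}\det^{\theta_i}$ of $\G$ \cite{Ki}. The stable locus $\M^s$ is open, and $\mu^{-1}(0)^s\to\Ms$ is a principal $\G$-bundle. As all semistable points of $\mu^{-1}(0)$ are assumed stable, $\Ms$ is projective over $\Ms_0=\on{Spec}\C[\mu^{-1}(0)]^\G$. Scalar multiplication on $\M$ induces compatible $\C^*$-actions on $\Ms$ and $\Ms_0$, and it contracts $\Ms_0$ to a point. By properness, all limits as $t\to0$ exist in $\Ms$, and the fixed locus is closed in the projective fiber over that point. Thus $\Ms$ is semiprojective.

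\section{The Quadrics of the Moment Map}\label{sec:quadrics}
\subsection{A Single Quadric}
Let $0\neq\xi\in\fg$. Since $\xi$ kills $V_\infty$, both $\ker\xi$ and $\im\xi$ are nonzero proper graded subspaces of $V$. They satisfy
\begin{equation}\label{rank-nullity}
\theta(\ker\xi)+\theta(\im\xi)=\theta(V)=0 .
\end{equation}
Define a linear subspace of $\M$ by
\[
\Lambda_\xi=
\begin{cases}
\{y\in\M: \xi y_h=0\text{ for all }h\}&\text{if }\theta(\ker\xi)\leq0,\\
\{y\in\M: y_h\xi=0\text{ for all }h\}&\text{if }\theta(\ker\xi)>0.
\end{cases}
\]
The next lemma is the heart of the proof. Its two cases are those of the usual proof that a stable object has only scalar endomorphisms.

\begin{lemma}\label{key}
For every $x\in\M$, the function $\ell(y)=q_\xi(x+y)-q_\xi(x)$ is linear on $\Lambda_\xi$. If $x$ is stable, then $\ell\neq0$.
\end{lemma}
\begin{proof}
\emph{Case 1.} $\theta(\ker\xi)\leq0$. Since $\xi y_h=0$, formula \eqref{moment} gives
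\[
\ell(y)=\sum_{h\in H}\epsilon(h)\tr(\xi\,x_hy_{\bar h}).
\]
The components $y_{\bar h}$ are independent, and each is an arbitrary map with image in $\ker\xi$. So $\ell=0$ if and only if every $\xi x_h$ vanishes on $\ker\xi$, that is, if and only if $x$ preserves $\ker\xi$. A stable $x$ cannot do so.

\smallskip
\noindent\emph{Case 2.} $\theta(\ker\xi)>0$. Since $y_{\bar h}\xi=0$, cyclicity of the trace gives
\[
\ell(y)=\sum_{h\in H}\epsilon(h)\tr(y_hx_{\bar h}\,\xi).
\]
The components $y_h$ are independent, and each is an arbitrary map vanishing on $\im\xi$. So $\ell=0$ if and only if every $x_{\bar h}\xi$ has image in $\im\xi$, that is, if and only if $x$ preserves $\im\xi$. A stable $x$ cannot do so, because $\theta(\im\xi)<0$ by \eqref{rank-nullity}.
\end{proof}

\begin{remark}\label{submersion}
In particular $dq_\xi\neq0$ at every stable point, for every $\xi\neq0$. This recovers the standard facts that $\mu$ is a submersion on $\M^s$ and that $\Ms$ is smooth.
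\end{remark}

\begin{example}
Take one vertex, no arrows, $v=1$ and $\theta_\infty<0$. A point of $\M$ consists of maps $a_1,\dots,a_w:V_\infty\to V_1$ and $b_1,\dots,b_w:V_1\to V_\infty$, and it is stable when $a\neq0$. Here $\Lambda_\xi=\{a=0\}$. The lemma says that $\sum a_kb_k=0$ is a nontrivial linear equation in $b$, which exhibits $\Ms=T^*\PP^{w-1}$ as a vector bundle. In general the linear variables depend on $\xi$. The Cayley trick is what allows us to vary them with $\xi$.
\end{example}

\subsection{The Universal Quadric}
Assume $\fg\neq0$ and put $\PP=\PP(\fg)$. Let $Y$ be a smooth variety with trivial $\G$-action, and let $X=\M^s\times Y$. By Remark \ref{submersion}, the equation $q_\xi(x)=0$ defines a smooth divisor $i:\cQ\to X\times\PP$.

\begin{prop}\label{universal}
The Gysin map $i^*:\AG(X\times\PP)\to\AG(\cQ)$ is surjective.
\end{prop}
\begin{proof}
For $P\subset\PP$ locally closed, write $\cQ_P=\cQ\times_\PP P$. Partition $\PP$ into strata $\Sigma_1,\dots,\Sigma_m$ according to the ranks of $\xi$ at the vertices of $Q$. The strata are the orbits of $\G\times\G$ acting by left and right multiplication, so they are smooth, locally closed and invariant under conjugation. Number them in order of nondecreasing total rank. Then each $P_k=\Sigma_1\cup\dots\cup\Sigma_k$ is closed.

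On a stratum $\Sigma$, the spaces $\ker\xi$ and $\im\xi$ form graded equivariant subbundles of $V\times\Sigma$, and $\theta(\ker\xi)$ is constant. The spaces $\Lambda_\xi$ therefore form an equivariant subbundle of $\M\times\Sigma$. By Lemma \ref{key}, Proposition \ref{linear} applies with $S=Y\times\Sigma$, $T=\M\times S$ and $U=X\times\Sigma$. It shows that $\cQ_\Sigma$ is a smooth divisor in $X\times\Sigma$ and that $i^!:\AG(X\times\Sigma)\to\AG(\cQ_\Sigma)$ is surjective.

By (A1) and (A3) there is a commutative diagram with exact rows
\[
\begin{CD}
\AG(X\times P_{k-1})@>>>\AG(X\times P_k)@>>>\AG(X\times\Sigma_k)@>>>0\\
@V{i^!}VV @V{i^!}VV @V{i^!}VV @.\\
\AG(\cQ_{P_{k-1}})@>>>\AG(\cQ_{P_k})@>>>\AG(\cQ_{\Sigma_k})@>>>0.
\end{CD}
\]
We have just seen that the right vertical map is surjective. The left one is surjective by induction, starting from $P_0=\emptyset$. Hence so is the middle one, and the case $k=m$ is the proposition.
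\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{chow}}
If $\mathbf v=0$, then $\Ms$ is a point and both theorems are trivial. Assume $\mathbf v\neq0$.

\begin{proof}[Proof of Theorem \ref{chow}]
By (A3), flat pullback along $\mu^{-1}(0)^s\times Y\to Y$ factors as
\[
\AG(Y)\longrightarrow\AG(\M^s\times Y)\xrightarrow{\ \iota^*\ }\AG(\mu^{-1}(0)^s\times Y)=A_*(\Ms\times Y).
\]
The first map is surjective by (A1) and (A2), since $\M^s$ is open in a representation. The second is surjective by Propositions \ref{cayley} and \ref{universal}. The composite sends the generator $c\cap y$ of (A4) to $c\cap([\Ms]\times y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $\Ms$ is smooth and semiprojective. By Proposition \ref{span}, $\HBM(\Ms)$ is spanned by classes $\gamma_*\beta$, with $F$ smooth and projective, $\gamma\in A_*(\Ms\times F)$ and $\beta\in H^*(F)$. Theorem \ref{chow} with $Y=F$ gives
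\[
\gamma=\sum_k\tau_k\cap([\Ms]\times y_k),
\]
with $\tau_k$ tautological and $y_k\in A_*(F)$. The cycle class map commutes with Chern classes \cite[Proposition 19.1.2]{Fu}, so the projection formula yields
\[
\gamma_*\beta=\Big(\sum_kn_k\tau_k\Big)\cap[\Ms],\qquad n_k=\langle\beta,\on{cl}(y_k)\rangle\in\Z .
\]
By Poincar\'e duality, every class in $H^*(\Ms)$ is therefore tautological. The Kirwan map is a ring homomorphism that sends the equivariant Chern classes of the $V_i$ to the Chern classes of the $\cV_i$, so it is surjective.
\end{proof}

\end{document}
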